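# EXISTENTIALLY CLOSED LOCAL RINGS OF UNBOUNDED LENGTH

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Schoutens determined the existentially closed Artinian local rings of length at most $l$. We replace the bound on the length by any finite set of $\forall_2$-axioms for local rings which is preserved under quotients, scalar extensions and local subrings with the same residue field. Such a theory has a model-companion if and only if its existentially closed models are directed unions of Artinian Gorenstein rings, if and only if one of an explicit sequence of systems, the Kronecker chains, is solvable in none of its models. In that case we classify the existentially closed models. There is no restriction on the characteristic. In particular, the theory of local rings with $\ell(\mathfrak m^j)\le l$ is companionable exactly when $j\le2$ or $(j,l)=(3,0)$.

## 0. INTRODUCTION

Reduced commutative rings have a model-companion [**LS**], but neither the class of all commutative rings [**Che**] nor that of all local rings [**PR**] has one. Between these extremes lies a theorem of SCHOUTENS [**Sch**, Theorem 3.8]. Among Artinian local rings of length at most $l$, the existentially closed ones are the Gorenstein rings of length $l$ with algebraically closed residue field. They form an elementary class, so a model-companion exists.

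We determine how far the bound on the length can be relaxed. Call a finite $\forall_2$-theory of local rings *hereditary* if it is preserved under quotients, scalar extensions, and local subrings with the same residue field. A basic example is the theory $\mathcal Loc_{j,l}$ of local rings in which $\mathfrak m^j$ has length at most $l$. For $j=0$ this is the theory of [**Sch**], and for $l=0$ it bounds only the exponent.

Our first main theorem **(5.1)** decides which hereditary theories are companionable. There is a single obstruction: two elements acting as an arbitrarily long Jordan block. If it is absent, every Gorenstein model with algebraically closed residue field has an ideal $I$ such that $I^2$ has finite length and $R/I$ is an Artinian principal ideal ring. This happens precisely when the existentially closed models are directed unions of Artinian Gorenstein rings.

Our second main theorem **(5.2)** describes the existentially closed models of every companionable hereditary theory. They are the Gorenstein models with algebraically closed residue field for which the pair $(\ell(R/I),\ell(I^2))$ cannot be increased and certain quadratic systems are solvable. Here $I$ is the sum of all ideals of finite length. For an Artinian ring the pair is $(0,\ell(R))$ and the quadratic condition is void, so the theorem of [**Sch**] is a special case. In section 6 we settle all the theories $\mathcal Loc_{j,l}$. It suffices to bound the length of $\mathfrak m^2$, and we give explicit axioms for the resulting model-companion, whose models are not Noetherian if $l\geq 1$. On the other hand, neither $\ell(\mathfrak m^3)\le1$ nor $\mathfrak m^4=0$ suffices.

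The closest earlier work is [**Sch**], from which we take the construction in **(1.4)**. The case $\mathfrak m^3=0$ amounts to one symmetric bilinear form and is close to GRANGER's work [**Gra**]. TOFFALORI [**Tof**] studied existentially closed members of certain classes of rings. I have not been able to consult that paper, and claim no priority for special cases such as $\mathfrak m^2=0$ or $\mathfrak m^3=0$. The failure at $\mathfrak m^4=0$ contrasts with nilpotent Lie algebras, which in a suitable two-sorted language are companionable in every class [**DMRS**]. Deriving companionability from finite tests for amalgamation is familiar for locally finite theories, see [**Lip**] and [**IMT**].

Section 2 treats the obstruction, and section 3 the structure forced by its absence. In section 4 we split a Gorenstein model into an Artinian Gorenstein subring and a bilinear module, much as one splits off the quadratic part of a Gorenstein Artin algebra [**Iar**]. This reduces the solvability of a system to a question about rings of bounded length.

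### 0.0. Definitions and Notations.

#### Logic

We work in the language of rings, and write *e.c.* for existentially closed. We use the following facts about a $\forall_2$-theory (see [**ES**] and [**Hod**, Chapter 8]). Directed unions of models are models, and each model embeds in an e.c. model. If $R$ is e.c. and $S\supset R$ is a model, then $S$ embeds over $R$ in an ultrapower of $R$, and $\forall_2$-sentences true in $S$ are true in $R$. A model-companion exists if and only if ultraproducts of e.c. models are e.c., and its models are then the e.c. models.

#### Commutative Algebra

Rings are commutative with identity, $(R,\mathfrak m,\kappa)$ is a local ring, and $\ell$ denotes length. We call $R$ *geometric* if $\kappa$ is algebraically closed. A *scalar extension* of $R$ is a flat local $R$-algebra $S$ with maximal ideal $\mathfrak mS$. An example is $R(X)=R[X]_{\mathfrak m[X]}$. Scalar extension preserves lengths and, for Artinian rings, the dimension of the socle. A submodule is *large* if it has finite colength. We will use KÖTHE's theorem [**Köt**]: every module over an Artinian principal ideal ring is a direct sum of cyclic modules.

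We call $R$ *Gorenstein* if its socle is non-zero and, for every matrix $A$ and column $b$ over $R$,

(0.0.1) $\quad Ax=b$ is solvable in $R$ as soon as $cA=0$ implies $cb=0$ for all rows $c$ over $R$.

A non-zero socle element $s$ is then a multiple of every non-zero element, so $sR$ is the least non-zero ideal. Self-injective rings satisfy (0.0.1). Hence for Artinian rings this is the usual notion.

Put
$$I(R)=\{a\in R\mid \ell(aR)<\infty\},\qquad E(R)=\operatorname{Ann}_R I(R).$$
We call $R$ *thin* if it has an ideal $I$ such that $I^2$ has finite length and $R/I$ is an Artinian principal ideal ring, possibly zero. Then $\mathfrak m$ is nilpotent and $I\subset I(R)$. As $I(R)$ is the sum of $I$ and an ideal of finite length, we may take $I=I(R)$. The *size* of a thin ring is the pair
$$\operatorname{size}(R)=\bigl(\ell(R/I(R)),\ \ell(I(R)^2)\bigr).$$
Sizes are ordered lexicographically.

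## 1. HEREDITARY THEORIES

**1.1. Definition.** A *hereditary theory* is a finite set $\mathcal T$ of $\forall_2$-sentences whose models are local rings, such that for each model $R$ the following are again models:

- (H1) the non-zero quotients of $R$;
- (H2) the local subrings of $R$ which map onto $\kappa$;
- (H3) the scalar extensions of $R$.

From now on $\mathcal T$ is hereditary. Each model has a geometric scalar extension: repeatedly form $R[X]/(f)$, with $f$ monic and irreducible modulo $\mathfrak m$, and take unions.

We call $\mathcal T$ *nil* if in each model all non-units are nilpotent. By compactness there is then an $e$ such that $x^e=0$ for all non-units of all models. In the rest of this section $\mathcal T$ is nil.

**1.2. Coefficient rings.** Let $R$ be a geometric local ring with nil maximal ideal, and let $p$ be the characteristic of $\kappa$. A *coefficient ring* of $R$ is a subring $\Lambda$ which maps onto $\kappa$ and has a principal maximal ideal, required to be $p\Lambda$ if $p>0$. The latitude allowed for $p=0$ makes this notion stable under ultraproducts of models.

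Geometric models have coefficient rings. If $p=0$, any maximal subfield is one, by HENSEL's lemma, and each coefficient ring has the form $\kappa[\pi]\cong\kappa[X]/(X^k)$. If $p>0$ and $n\ge2e$, the ring morphism on Witt vectors
$$W_{n+1}(R)\to R,\qquad (a_i)\mapsto\sum_i p^ia_i^{p^{n-i}},$$
factors through $W_{n+1}(\kappa)$. Its image is the unique coefficient ring, and is isomorphic to some $W_k(\kappa)$.

If $R\subset S$ are geometric models, $\Lambda$ is therefore contained in a coefficient ring $\Lambda'$ of $S$ of the form $\kappa'[\pi]$ or $W_k(\kappa')$, with the same $k$. This $\Lambda'$ is a scalar extension of $\Lambda$. It is also an elementary extension, since $\kappa\prec\kappa'$.

We always fix a coefficient ring, and *subalgebra* means $\Lambda$-subalgebra. Subalgebras of models are models. One that is generated by $r$ elements has length at most $e^{r+1}$. Lengths over $R$ and over $\Lambda$ agree. Since $\Lambda$ is self-injective, $F^\vee=\operatorname{Hom}_\Lambda(F,\Lambda)$ is an exact, length-preserving duality on modules of finite length.

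**1.3. Duality.** Let $R$ be a geometric model with a least non-zero ideal $sR$. Fix a $\Lambda$-linear map $\tau\colon R\to\Lambda$ with $\tau(s)\ne0$. The pairing $\tau(ab)$ is non-degenerate, and we write $\perp$ for orthogonals. For an ideal $\mathfrak a$ we have $\mathfrak a^\perp=\operatorname{Ann}\mathfrak a$.

If a $\Lambda$-submodule $F$ has finite length, then $F^\perp$ is large and $R\to F^\vee$ is onto. If $U$ is a large $\Lambda$-submodule, then $U^\perp\subset(R/U)^\vee$ has finite length. Consequently,

(1.3.1) $\quad$ if $\tau(aU^2)=0$ for a large $\Lambda$-submodule $U$ of $R$, then $a\in I(R)$.

Indeed, both $aU\subset U^\perp$ and $aR/aU$ have finite length.

**1.4. Proposition.** *Each model $R$ embeds in a geometric Gorenstein model, which can be taken Artinian if $R$ is. An e.c. model with nilpotent maximal ideal is geometric and Gorenstein.*

*Proof.* Suppose first that $R$ is Artinian, and that its socle contains independent elements $s,s'$. As in [**Sch**, Theorem 1.6], consider $R(X)/(s+Xs')$. The ideal $(s+Xs')$ is a line in $\operatorname{Soc}(R)\otimes\kappa(X)$ without non-zero $\kappa$-rational vectors, so it meets $R$ in zero. Thus $R$ embeds in a shorter model. Repeating this, we reach a model with simple socle, and we take a geometric scalar extension.

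In general we may assume that $R$ is geometric. It is then the directed union of its Artinian subalgebras, and so embeds in an ultraproduct of them. Being geometric and Gorenstein is preserved by ultraproducts, which proves the first assertion. The second follows because (0.0.1) and the algebraic closedness of $\kappa$ are expressed by $\forall_2$-sentences, and nilpotency of $\mathfrak m$ gives a non-zero socle. ∎

**1.5. Lemma.** *There is an $n_0$ such that a geometric local ring with a coefficient ring is a model whenever all its subalgebras on $n_0$ generators are models.*

*Proof.* Otherwise take a counterexample $(R_n,\Lambda_n)$ for each $n\ge1$, and a non-principal ultraproduct $(R,\Lambda)$. Since $\mathcal T$ is finite, $R$ is not a model. A subalgebra of $R_n$ on $r$ generators is spanned by the monomials with exponents below $e$. So each finitely generated $\Lambda$-subalgebra of $R$ is an ultraproduct of models. Hence $R$ is a directed union of models, a contradiction. ∎

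## 2. KRONECKER CHAINS

**2.1. Definition.** An *$n$-chain* in a ring is a tuple $x,y,u_0,\dots,u_n,w_0,\dots,w_n$ such that
$$xu_i=yu_{i-1},\qquad xw_{i-1}=yw_i,\qquad yu_iw_0=0\qquad(1\le i\le n),$$
$$xu_0=xw_n=0,\qquad yu_iu_j=0\quad(0\le i,j\le n),\qquad yu_0w_0\ne0.$$
The linear relations are those of a Jordan block and its dual in KRONECKER's theory of pencils.

**2.2. Example.** Let $k$ be a field. On the polynomial ring $k[x,y,u_0,\dots,w_n]$, take the linear form which is $1$ on the monomials $yu_iw_i$ and $xu_{i+1}w_i$, and $0$ on all other monomials. Let $P_n$ be the quotient by the largest ideal in its kernel. Then $P_n$ is local, with $\mathfrak m^4=0$ and $\ell(\mathfrak m^3)=1$, and the variables form an $n$-chain.

**2.3. Lemma.** *If $\mathcal T$ is not nil, there is a field $\kappa$ such that, for each extension field $\kappa'$, all finite dimensional local $\kappa'$-algebras with residue field $\kappa'$ are models.*

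*Proof.* Let $R$ be a model with a non-nilpotent $x\in\mathfrak m$. Henselisation is a scalar extension, so we may assume that $R$ is geometric, Henselian and $\aleph_1$-saturated. Let $p$ be the characteristic of $\kappa$. If $p=0$, let $V\subset R$ be a coefficient field.

If $p>0$, saturation lets us lift each member of a transcendence basis of $\kappa$ together with a compatible system of $p$-power roots. This gives a local map $\mathbb Z[t_i^{1/p^\infty}]_{(p)}\to R$. It extends to the strict Henselisation $V$, a discrete valuation ring with uniformiser $p$ and residue field $\kappa$. If $p$ is not nilpotent in $R$, we also use saturation to choose the non-nilpotent element $x$ in $\bigcap_n p^nR$.

The map $V[X]_{(p,X)}\to R$ sending $X$ to $x$ has kernel inside $(p)$. Indeed, let $f(x)=0$ with $f\notin(p)$. If $p$ is nilpotent in $R$, we get $x^k\in pR$ for some $k$. Otherwise the lowest term of $f$ gives $p^jx^k=0$ for some $j,k$. In both cases $x$ would be nilpotent.

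By (H1)–(H3), all the rings $\kappa'[X]/(X^n)$ are therefore models. For $d\geq2$ and $N=d^{r+1}$, sending $Z_i$ to $X^{N+d^i}$ embeds $\kappa'[Z_1,\dots,Z_r]/(Z)^d$ in $\kappa'[X]/(X^{dN})$. Now apply (H2) and (H1). ∎

**2.4. Theorem.** *If for every $n$ some model of $\mathcal T$ contains an $n$-chain, then $\mathcal T$ is not companionable.*

*Proof.* Consider the formula
$$\varphi(x,y,w)=(\exists\sigma,v)\,[(y-\sigma x)v=0\wedge ywv\ne0].$$
For an $n$-chain and any $\sigma$ we have $yw_0=(y-\sigma x)\sum_i\sigma^iw_i$. Hence $\varphi(x,y,w_0)$ fails in every ring containing the chain.

Suppose that $\mathcal T^*$ is a model-companion. Modulo $\mathcal T^*$, the formula $\neg\varphi$ is equivalent to an existential formula $\psi$. No tuple in a model of $\mathcal T$ satisfies $\varphi\wedge\psi$. We will construct one that does.

*Case 1: $\mathcal T$ is nil.* Write $\psi$ as a disjunction of existentially quantified systems of equations and inequations, each with at most $r$ unknowns and at most $r$ inequations. Put $n=e^{2r+6}$. Embed a model with an $n$-chain in a model of $\mathcal T^*$, and embed that in a geometric Gorenstein model $R$ of $\mathcal T$. Then $\psi(x,y,w_0)$ holds in $R$.

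Let $a$ solve one of the systems, let $g_1,g_2,\dots$ be the non-zero values occurring in its inequations, and put $g_0=yu_0w_0$. Choose $b_k$ with $b_kg_k=s$. The subalgebra $B$ generated by $x,y,u_0,w_0,a$ and the $b_k$ has length at most $n$.

Consider the map $\Lambda^{n+1}\to B^\vee$ which sends $(d_j)$ to pairing with $z=\sum_jd_jyu_j$. By comparing lengths, its kernel contains a vector $(d_j)$ with a unit coordinate. As $\kappa$ is infinite, some $\sigma\in\Lambda$ makes $\sum_j d_j\sigma^j$ a unit. Put
$$v=\sum_{j=0}^nd_j\sum_{i\le j}\sigma^{j-i}u_i.$$
The chain relations give
$$(y-\sigma x)v=z,\qquad zv=0,\qquad yw_0v=\Bigl(\sum_jd_j\sigma^j\Bigr)g_0.$$
In $C=B[v]$ we thus have $zC=zB\subset\ker\tau$, so $s\notin zC$. All the $g_k$ therefore remain non-zero in the model $C/zC$, which satisfies $\varphi\wedge\psi$ at $(x,y,w_0)$.

*Case 2: $\mathcal T$ is not nil.* Take $\kappa$ from **(2.3)**. Embed each $P_n$, formed over $\kappa$, in a model of $\mathcal T^*$, and let $R$ be a non-principal ultraproduct of these models. It satisfies $\psi(x,y,w_0)$ and contains $u_i$ for all $i\in\mathbb N$. The series $v=\sum u_iX^{-i}$ satisfies $(y-Xx)v=0$ and $yw_0v=yu_0w_0\ne0$.

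Multiplying by $v$ shows that no equation $fyw_0=(y-Xx)g$ holds in $R[X]$ with $f\notin\mathfrak m[X]$. So $yw_0\notin(y-Xx)R(X)$, and $\varphi\wedge\psi$ is satisfied in the local $\kappa$-algebra
$$R(X)[Z]/(Z^2,\ (y-Xx)Z).$$
It is then satisfied in a Noetherian local $\kappa$-subalgebra, and, by KRULL's intersection theorem, in an Artinian quotient of that. By COHEN's theorem and **(2.3)**, this quotient is a model. ∎

## 3. THEORIES OMITTING A CHAIN

In this section we assume that, for some $n$, no model contains an $n$-chain. By **(2.2)** and **(2.3)**, $\mathcal T$ is nil. The first lemma concerns only a coefficient ring $\Lambda$. A symmetric matrix with entries in a module $H$ is called *even* if its diagonal lies in $2H$.

**3.1. Lemma.** *Let $\beta$ be a symmetric bilinear map from a $\Lambda$-module $V$ to a module of finite length. Among the spans of the sets $\beta(U,U)$, with $U\subset V$ large, there is a least one, $H$. Each even matrix over $H$ is the Gram matrix of a tuple in any prescribed large submodule.*

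*Proof.* Large submodules are closed under finite intersections, so $H$ exists. We work inside a large submodule on which $\beta$ has values in $H$. The orthogonal of a finite set is large. Hence a construction that is possible in every large submodule can be repeated with mutually orthogonal outcomes.

Fix $\gamma\in H$. Choose mutually orthogonal pairs $(a_k,b_k)$, each time enlarging the span of the $\beta(a_k,b_k)$, until that span is $H$. If $\gamma=\sum c_k\beta(a_k,b_k)$, then $a=\sum c_ka_k$ and $b=\sum b_k$ satisfy $\beta(a,b)=\gamma$.

Next we make $a$ and $b$ isotropic. Suppose that every large submodule contains a pair with $\beta(a,b)=\gamma$, $\beta(a,a)\in H_1$ and $\beta(b,b)\in H_2$, where $H_1,H_2$ are submodules of $H$. Let $H_1'$ be a maximal submodule of $H_1$, and take two orthogonal such pairs $(a,b)$ and $(a',b')$. If $\beta(a',a')\in H_1'$, keep the second pair. Otherwise, since $\kappa$ has square roots, $\beta(a,a)+c^2\beta(a',a')\in H_1'$ for some $c$, and we take $(a+ca',b)$. Thus $H_1$ can be replaced by $H_1'$. By induction and symmetry we reach $H_1=H_2=0$.

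Finally, write the given matrix as $(\gamma_{ij}+\gamma_{ji})$ with $\gamma_{ij}\in H$. Take mutually orthogonal pairs of isotropic vectors with $\beta(a_{ij},b_{ij})=\gamma_{ij}$. The vectors $\sum_j(a_{ij}+b_{ji})$ have the required Gram matrix. ∎

**3.2. Lemma.** *Let $R$ be a geometric Gorenstein model, $J\subset\mathfrak m$ an ideal, and $x,y\in\mathfrak m$ with $xJ^3=yJ^3=0$. There are $c,c'\in R$, not both in $\mathfrak m$, and a large $\Lambda$-submodule $U$ of $J$, such that $\tau((cx+c'y)U^2)=0$.*

*Proof.* Let $B=\Lambda[x,y]$ and $\mathfrak b=xB+yB$. Define $\beta\colon J\times J\to\mathfrak b^\vee$ by $\beta(u,w)(b)=\tau(buw)$. Take $H$ as in **(3.1)**, and a large $U$ such that $\beta(U,U)$ spans $H$. By duality, $H$ consists of all functionals vanishing on
$$\mathfrak n=\{b\in\mathfrak b\mid\tau(bU^2)=0\}.$$
If the lemma fails, $x$ and $y$ are independent in the vector space $\mathfrak b/(\mathfrak n+\mathfrak m_B\mathfrak b)$. So there are $\xi,\eta\in H$ vanishing on $\mathfrak m_B\mathfrak b$, with $\xi(x)=\eta(y)\ne0$ and $\xi(y)=\eta(x)=0$. By **(3.1)**, choose $u_0,\dots,u_n,w_0,\dots,w_n\in U\cap\mathfrak b^\perp$ with
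$$\beta(u_i,u_j)=\beta(w_i,w_j)=0,\qquad\beta(u_i,w_j)=\delta_{i,j}\,\eta+\delta_{i,j+1}\,\xi.$$

Let $C=B[u_0,\dots,w_n]$. On $\mathfrak b$ times a monomial in the $u_i,w_j$, the form $\tau$ vanishes if the monomial has degree one or degree at least three. In degree two it is given by the display. It follows that each of
$$xu_0,\quad xu_i-yu_{i-1},\quad xw_{i-1}-yw_i,\quad xw_n,\quad yu_iu_j,\quad yu_iw_0\ \ (i\geq1)$$
lies in the ideal $C\cap C^\perp$ of $C$, whereas $\tau(yu_0w_0)\ne0$. Hence the model $C/(C\cap C^\perp)$ contains an $n$-chain, a contradiction. ∎

**3.3. Lemma.** *There is a number $\nu$, depending only on $\mathcal T$, with the following property. Let $R$ be a geometric Gorenstein model and $J\subset\mathfrak m$ an ideal with $\mathfrak m^{k+1}J^3=0$, where $k\geq0$. Then $\mathfrak m^kJ'^3=0$ for some ideal $J'\subset J$ with $\ell(J/J')\le\nu$.*

*Proof.* An element $x\in\mathfrak m$ with $\mathfrak mxJ^2=0$ defines a symmetric $\kappa$-bilinear form $q_x$ on $J/\mathfrak mJ$, by $xuw=q_x(u,w)s$. For two such elements $x,y$, **(3.2)** shows that some non-trivial combination of $q_x$ and $q_y$ has finite rank. This rank can be bounded by a number $\nu_0$ depending only on $\mathcal T$. Otherwise an ultraproduct of quadruples $(R,J,x,y)$ would have no combination of finite rank.

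Let $Q=\{q_x\mid x\in\mathfrak m^kJ\}$. It has a subspace $Q_0$ of codimension at most one in which all ranks are at most $3\nu_0$. This is clear unless some $q\in Q$ has rank greater than $3\nu_0$. In that case, for each $q'\in Q$ there is a scalar $c(q')$ with $\operatorname{rank}(q'-c(q')q)\le\nu_0$. By subadditivity of rank, $c$ is unique and linear, and we take $Q_0=\ker c$.

We now use an argument of FLANDERS [**Fla**]. Let $q_0\in Q_0$ have maximal rank $r$, let $V$ be its radical, and choose $v_1,\dots,v_r$ with $\Delta=\det q_0(v_i,v_j)\ne0$. Let $q'\in Q_0$ and $u,w\in V$. The minor of $q_0+Xq'$ with rows $v_1,\dots,v_r,u$ and columns $v_1,\dots,v_r,w$ vanishes identically, and its linear coefficient is $\Delta q'(u,w)$. So $Q_0$ vanishes on $V$, and the members of $Q$ restrict on $V$ to multiples of a single form $q$.

If $q$ has rank at most one, replace $V$ by the radical of $q$. Otherwise fix $a\in\mathfrak m^k$. On $V$, the symmetric trilinear form given by $auu'u''$ has the shape $f(u)q(u',u'')s$. Thus $f(u)q(u',\cdot)=f(u')q(u,\cdot)$, which forces $f=0$. In both cases the preimage $J'$ of $V$ satisfies $\mathfrak m^kJ'^3=0$. We can take $\nu=3\nu_0+1$. ∎

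**3.4. Theorem.** *Every geometric Gorenstein model is thin.*

*Proof.* We first show that $\mathfrak m^{\nu e+3}=0$ in all models. If not, scalar extension, passage to a finitely generated subalgebra and **(1.4)** give a geometric Artinian Gorenstein model with $\mathfrak m^d\ne0=\mathfrak m^{d+1}$ for some $d\ge\nu e+3$. Apply **(3.3)** with $J=\mathfrak m$ and $k=d-3$. Then $\mathfrak m=\mathfrak t+J'$ for an ideal $\mathfrak t$ with $\nu$ generators, and
$$\mathfrak m^d\subset\mathfrak t^{d-2}+\mathfrak m^{d-3}J'^3=0,$$
a contradiction.

Now let $R$ be a geometric Gorenstein model. Starting from $\mathfrak m$ and applying **(3.3)** repeatedly, we obtain a large ideal $J$ with $J^3=0$. Then $J^2\subset J^\perp$ has finite length. Hence $I=I(R)$ contains $J$, and $I^2$ has finite length. By **(3.2)** and (1.3.1), any two elements of $\mathfrak m$ are linearly dependent modulo $\mathfrak m^2+I$. So the Artinian ring $R/I$ is a principal ideal ring. ∎

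## 4. THIN GORENSTEIN RINGS

In this section $\mathcal T$ is nil. Unless stated otherwise, $R$ and $S$ are thin geometric Gorenstein models, $I=I(R)$ and $E=E(R)$. The ideal $E=I^\perp$ has finite length. Also $s\in I^2$: if $I^2=0$, then $I\subset E$, so $R$ would be Artinian and $I=R$.

A *core* of $R$ is an Artinian Gorenstein subalgebra $G\supset I^2$ with $G+I=R$.

**4.1. Proposition.** *Every finite subset of $R$ lies in a core.*

*Proof.* Take an Artinian subalgebra $B$ containing the subset and $I^2$, with $B+I=R$. Any $B$-submodule $G\supset B$ is a subalgebra, because $G=B+(G\cap I)$. It suffices to find such a $G$ of finite length on which the pairing is non-degenerate, for then $G\cong G^\vee$ is Gorenstein.

*Step 1: $B$ lies in a direct summand $F$ of the $B$-module $R$, with $\ell(F)<\infty$.* Since $(I\cap B)R\subset B$, the quotient $R/B$ is a module over $B/(I\cap B)=R/I$. By KÖTHE's theorem it is a finite direct sum of modules $Y_i$, with $Y_i$ free over some $B/\mathfrak c_i$.

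Let $R_i\subset R$ be the preimage of $Y_i$. The elements of $R_i$ killed by $\mathfrak c_i$ form the kernel $U_i$ of a map $R_i\to\operatorname{Hom}_B(\mathfrak c_i,B)$, so $U_i$ is large in $R_i$. Hence $Y_i$ is generated by the image of $U_i$ and finitely many basis elements. After subtracting combinations of these, we can lift all the other basis elements to $U_i$. The lifts, for all $i$, generate a submodule that maps isomorphically onto a large direct summand of $R/B$. Let $F$ be the preimage of a complement, and $\pi\colon R\to F$ the resulting projection.

*Step 2: some $B$-submodule $F'\subset R$ is perfectly paired with $F$.* Let $h_1,\dots,h_k$ generate $F^\vee$ over $B$, and let the columns of the matrix $A$ generate their relations. Each row $c$ over $R$ with $cA=0$ defines a $B$-linear map $F^\vee\to R$, by $h_i\mapsto c_i$. We want such a $c$ with
$$\tau(cf)=\sum_ih_i(f_i)\qquad\text{for all }f\in F^k,$$
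for then the image of $F^\vee$ will serve as $F'$.

By duality it is enough to check that the right side vanishes whenever $\tau(cf)=0$ for all these rows $c$. They form an $R$-module, so in that case $cf=0$ for all of them. By (0.0.1), $f=Ar$ for a column $r$ over $R$. Hence $f=A\pi(r)$, and $\sum_i h_i(f_i)=0$ by the choice of $A$.

*Step 3.* We now have $R=F\oplus F'^\perp=F'\oplus F^\perp$. The corresponding projections $\alpha$ onto $F$ and $\alpha'$ onto $F'$ are adjoint. So
$$\theta=1-(1-\alpha')(1-\alpha)$$
is $B$-linear and self-adjoint. It is the identity on $F$, and its image lies in $F+F'$. By FITTING's lemma, $R=\operatorname{im}\theta^n\oplus\ker\theta^n$ for large $n$. This sum is orthogonal, and we take $G=\operatorname{im}\theta^n$. ∎

**4.2. Lemma.** *Let $G$ be a core and $M=G^\perp$.*

(i) *$R=G\oplus M$, $M\subset I$, $(I\cap G)M=0$ and $M^2\subset E\subset I\cap G$.*

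(ii) *Every even matrix over $E$ equals $(u_iu_j)$ for some $u_i\in M$.*

(iii) *$\operatorname{Ann}E=I$ and $\ell(E)=\ell(R/I)$.*

*Proof.* The socle of $G$ is generated by $s$, so the pairing is non-degenerate on $G$ and $R=G\oplus M$. From $M\subset(I^2)^\perp$ we get $MI\subset E$, whence $M\subset I$. Therefore $(I\cap G)M\subset I^2\cap M=0$. As $M^2\subset I\cap G$, also $M^3=0$, and so $M^2I=0$.

Let $U\subset M$ be large. If $U^2$ did not span $E$, some $a$ would satisfy $\tau(aU^2)=0\ne\tau(aE)$, contrary to (1.3.1). This gives $E\subset I^2$, completing (i). It also gives (ii), by **(3.1)**.

Finally, $aE=0$ implies $a\in I$, by (1.3.1) applied to $M$. Thus $R/I=R/E^\perp\cong E^\vee$. ∎

Let $R\subset S$, and take $\Lambda\subset\Lambda'$ as in **(1.2)**. For a core $G$ of $R$, the socle of $G\otimes_\Lambda\Lambda'$ is generated by $s$. So this ring is isomorphic to its image $G\Lambda'$ in $S$.

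**4.3. Lemma.** *If $R\subset S$, then $E\subset E(S)$ and $\operatorname{size}(R)\le\operatorname{size}(S)$. If the sizes are equal, then $E(S)=E\Lambda'$, and $G\Lambda'$ is a core of $S$ for each core $G$ of $R$.*

*Proof.* Let $\gamma\in E$. By **(4.2)** there are arbitrarily long sequences $u_i,w_i$ with $u_iw_j=\delta_{ij}\gamma$. If $a\in S$ and $a\gamma\ne0$, no $au_i$ lies in the ideal generated by the others, so $a\notin I(S)$. Hence $E\Lambda'\subset E(S)$, and $\ell(R/I)\le\ell(S/I(S))$ by **(4.2)**(iii).

Suppose that equality holds. Then $E(S)=E\Lambda'$, so $I(S)=\operatorname{Ann}_SE\supset I$. By flatness, $I(S)\cap G\Lambda'=(I\cap G)\Lambda'$, and counting lengths gives $G\Lambda'+I(S)=S$. Moreover $I^2\Lambda'\subset I(S)^2$, so $\ell(I^2)\le\ell(I(S)^2)$. If equality holds here too, then $I(S)^2\subset G\Lambda'$. ∎

**4.4. Definition.** Let $C$ be an Artinian geometric local ring with coefficient ring $\Lambda$, and let $\mathfrak e$ be an ideal with $\mathfrak e^2=0$. An *even extension* of $(C,\mathfrak e)$ is a ring $C\oplus N$ of the following kind. The $C$-module $N$ is killed by $\operatorname{Ann}_C\mathfrak e$. Multiplication on $N$ is a symmetric $C$-bilinear map into $\mathfrak e$, with $z^2\in2\mathfrak e$ for all $z\in N$. Associativity is automatic, as $\mathfrak eN=0$. We call $(C,\mathfrak e)$ *admissible* if all its even extensions are models.

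*Remark.* Algebras and modules of bounded length over $\Lambda$ are coded by tuples of fixed size, consisting of a presentation matrix and a multiplication table. Their elements, submodules and morphisms are coded similarly. First order properties of these objects are first order properties of the codes, uniformly in $\Lambda$. A code read in $\Lambda'$ describes the base change to $\Lambda'$.

*Admissibility is such a property.* Indeed, by **(1.5)** and (H2), it suffices to test the finitely many axioms of $\mathcal T$ on even extensions in which $N$ has $n_0$ generators.

**4.5. Lemma.** *If $C$ is a core of $S$ and $\mathfrak e\subset E(S)$ is an ideal of $C$, then $(C,\mathfrak e)$ is admissible.*

*Proof.* By directed unions, it suffices to treat an even extension $C\oplus N$ with $N$ generated by $z_1,\dots,z_n$. Let $\gamma_1,\dots,\gamma_r$ generate $\mathfrak e$. By **(4.2)** there are $u_i,v_{jk}\in C^\perp$ with $u_iu_j=z_iz_j$ and $u_iv_{jk}=\delta_{ij}\gamma_k$. A relation $\sum c_iu_i=0$ over $C$ forces $c_i\mathfrak e=0$ for all $i$, and so $\sum c_iz_i=0$. Hence $C\oplus N$ is a quotient of the subalgebra $C\oplus\sum Cu_i$ of $S$. ∎

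**4.6. Proposition.** *Let $G\subset B$ be cores of $R$. Let $\varphi$ be an existential sentence with parameters in $G$ which holds in $S\supset R$. There is an Artinian Gorenstein local ring $C\supset B$, with coefficient ring $\Lambda$, such that $(C,EC)$ is admissible and $C\models\varphi$.*

*If $R$ and $S$ have equal size, we can also arrange that $G$ contains the socle of $C$, and that $C=G\oplus N$ for a $G$-submodule $N$ with $N^2\subset E$.*

*Proof.* Take a core $C'$ of $S$ containing $B\Lambda'$ and witnesses for $\varphi$. By **(4.3)** and **(4.5)**, the pair $(C',EC')$ is admissible. If the sizes are equal, $G\Lambda'$ is a core of $S$. It then contains the socle of $C'$, and $C'\cap(G\Lambda')^\perp$ is a complement to it in $C'$ with square in $E\Lambda'$.

Thus $C'$ has the required properties over $\Lambda'$. The existence of a ring of length $\ell(C')$ with these properties is a first order statement about codes, and $\Lambda\prec\Lambda'$. ∎

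To go back from $C$ to an extension of $R$, we isolate the first order properties of cores that are needed.

**4.7. Definition.** A *frame* of a geometric Gorenstein model $R$ consists of Artinian subalgebras $G\subset B$, an ideal $E$ of $G$, and a $G$-submodule $M$ of $R$, such that:

- (F1) $s\in G$, $R=G\oplus M$, $M^2\subset E$ and $EM=E^2=0$;
- (F2) $G/\operatorname{Ann}_GM$ is a principal ideal ring;
- (F3) for each $z\in M$ there is a $z'\in M\cap B$ with $z^2-z'^2\in2E$ and $\operatorname{Ann}_Gz\subset\operatorname{Ann}_Gz'$.

**4.8. Proposition.** (i) *Each core $G$ of $R$ lies in a core $B$ such that $(G,B,E(R),G^\perp)$ is a frame.*

(ii) *Let $(G,B,E,M)$ be any frame of a geometric Gorenstein model $R$. If $C\supset B$ and $(C,EC)$ is admissible, then $R$ embeds over $G$ in a model containing $C$.*

*Proof.* (i). Conditions (F1) and (F2) follow from **(4.2)**. We claim that the submodule $M_0=\{z\in M\mid z^2\in2E\}$ is large in $M$. If $2$ is a unit, then $M_0=M$. Otherwise squaring induces an injective Frobenius-semilinear map of vector spaces $M/M_0\to E/2E$, and the claim follows because $\kappa$ is perfect.

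There are only finitely many ideals $\mathfrak d\supset\operatorname{Ann}_GM$ of $G$. For each of them, choose finitely many elements of $M[\mathfrak d]=\{z\in M\mid\mathfrak dz=0\}$ which span it modulo $M[\mathfrak d]\cap M_0$. Let $B$ be a core containing $G$ and all these elements. Given $z\in M$, put $\mathfrak d=\operatorname{Ann}_Gz$ and take $z'\in M[\mathfrak d]\cap B$ with $z-z'\in M_0$. Then
$$z^2-z'^2=(z-z')^2+2z'(z-z')\in2E.$$

(ii). By (F2), $M$ is a direct sum of cyclic modules. Applying (F3) to their generators gives a $G$-linear map $\rho\colon M\to M\cap B$ with $z^2-\rho(z)^2\in2E$ for all $z\in M$. On $N=M\otimes_G(C/\operatorname{Ann}_CE)$ define
$$(z\otimes c)(z'\otimes c')=cc'\bigl(zz'-\rho(z)\rho(z')\bigr).$$
Then $C\oplus N$ is an even extension of $(C,EC)$, hence a model. The $G$-linear map
$$R\to C\oplus N,\qquad g+z\mapsto g+\rho(z)+z\otimes1,$$
is multiplicative, because $\rho(M)$ kills $E$ and therefore kills $N$. It is injective because it does not kill $s$. ∎

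## 5. EXISTENTIALLY CLOSED MODELS

**5.1. Theorem.** *For a hereditary theory $\mathcal T$, the following are equivalent.*

(i) *$\mathcal T$ is companionable.*

(ii) *For some $n$, no model contains an $n$-chain.*

(iii) *$\mathcal T$ is nil and its geometric Gorenstein models are thin.*

(iv) *Every e.c. model is a directed union of Artinian Gorenstein subrings.*

*Proof.* The implication (i)$\Rightarrow$(ii) is **(2.4)**, and (ii)$\Rightarrow$(iii) was proved in section 3.

Assume (iii). By **(1.4)** every model embeds in a thin ring, and so has nilpotent maximal ideal. Hence the e.c. models are geometric, Gorenstein and thin, and **(4.1)** gives (iv).

To prove (i), let $R$ be an ultraproduct of e.c. models $R_j$. It is geometric and Gorenstein, hence thin. For $\Lambda,s,\tau$ we take the ultraproducts of the corresponding data of the $R_j$. Let $\varphi(a)$ be an existential sentence, with parameters $a$ in $R$, that holds in a model $S\supset R$. We may assume that $S$ is geometric and Gorenstein. Choose a core $G$ containing $a$, a frame $(G,B,E,M)$ as in **(4.8)**(i), and $C\supset B$ as in **(4.6)**.

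The modules $G,B,E$ are finitely generated over $\Lambda$, so they are ultraproducts of finitely generated $\Lambda_j$-submodules $G_j,B_j,E_j$ of the $R_j$. Also $M$ is the ultraproduct of the $G_j^\perp$. By ŁOŚ's theorem, these data form a frame of $R_j$ for almost all $j$. Applied to the code of $C$, the same theorem gives, for almost all $j$, a ring $C_j\supset B_j$ with $(C_j,E_jC_j)$ admissible and $C_j\models\varphi(a_j)$. By **(4.8)**(ii), $\varphi(a_j)$ holds in a model extending $R_j$, and hence in $R_j$. So $R\models\varphi(a)$. This shows that $R$ is e.c., which proves (i).

Finally, suppose that (iv) holds and (ii) fails. By compactness some model, which we may take e.c., contains $x,y$ and $u_i,w_i$ for $i\in\mathbb N$, with
$$xu_0=0,\qquad xu_i=yu_{i-1},\qquad xw_{i-1}=yw_i,\qquad yu_0w_0\ne0.$$
Let $G$ be an Artinian Gorenstein subring containing $x,y,u_0,w_0$. Being self-injective, it is a $G$-linear retract of the model. Applying the retraction, we may assume that all $u_i,w_i$ lie in $G$. The relations give $yu_iw_k=0$ for $k>i$, and $yu_iw_i=yu_0w_0\ne0$. So the ideals $(yu_0,\dots,yu_i)$ of $G$ increase strictly, a contradiction. ∎

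**5.2. Theorem.** *Let $\mathcal T$ be a companionable hereditary theory. A model $R$ is existentially closed if and only if the following hold.*

(i) *Its residue field is algebraically closed.*

(ii) *It is Gorenstein.*

(iii) *No geometric Gorenstein model containing $R$ has larger size.*

(iv) *Let $A$ be a symmetric matrix over $E(R)$ and $P$ a matrix over $R$. If the system $uu^{\mathsf T}=A$, $Pu=0$, in a column $u$ of unknowns, is solvable in a model containing $R$, then it is solvable in $R$.*

*Given* (i) *and* (ii), *if the residue characteristic is not $2$, the solvability hypothesis in* (iv) *is equivalent to $PA=0$.*

*Proof.* Let $R$ be e.c. We saw (i) and (ii) in the previous proof, and (iv) is immediate. A geometric Gorenstein model $S\supset R$ embeds over $R$ in an ultrapower $R^*$. The ideal $I=I(R)$ consists of the $a$ with $\ell(aR)\le L$, for any $L\ge\ell(R/I)+\ell(I^2)$. Hence $I(R^*)=I^*$. Also $(I^*)^2=(I^2)^*$, as $I^2$ is finitely generated. So $R^*$ has the same size as $R$, and **(4.3)** gives (iii).

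Conversely, assume (i)–(iv). Let an existential sentence $\varphi$ with parameters in $R$ hold in a model $S\supset R$, which we take geometric and Gorenstein. By (iii) and **(4.3)**, the sizes are equal. Choose a core $G$ containing the parameters, $B$ as in **(4.8)**(i), and $C=G\oplus N$ as in the second part of **(4.6)**.

Let $z_1,\dots,z_n$ generate the $G$-module $N$. Put $A=(z_iz_j)$, and let the rows of $P$ generate the relations among the $z_i$. The system in (iv) then has coefficients in $G$ and is solvable in $C$. By **(4.8)**(ii) it is solvable in a model containing $R$, and hence in $R$. A solution defines a $G$-algebra morphism $C\to R$. This is injective, since $G$ contains the socle of $C$. Therefore $R\models\varphi$.

For the last assertion, solvability gives $PA=Puu^{\mathsf T}=0$. Conversely, suppose that $PA=0$ and that $2$ is a unit. Take a core $G$ containing the entries of $P$, and give $N=G^n/\{c\mid cA=0\}$ the product defined by $A$. Declare $G^\perp N=0$. Then $G\oplus(G^\perp\oplus N)$ is an even extension of $(G,E(R))$, and so a model by **(4.5)**. It contains $R$, and the generators of $N$ solve the system. ∎

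## 6. BOUNDING A POWER OF THE MAXIMAL IDEAL

**6.1. Theorem.** *Let $(j,l)\ne(0,0)$. The local rings with $\ell(\mathfrak m^j)\le l$ are the models of a hereditary theory $\mathcal Loc_{j,l}$. It is companionable if and only if $j\le2$ or $(j,l)=(3,0)$.*

*Proof.* To the axioms for local rings, add the following $\forall_2$-sentence: in any list of $l+1$ elements, each a multiple of a product of $j$ non-units, some element lies in the ideal generated by its predecessors. This holds if $\ell(\mathfrak m^j)\le l$.

Conversely, applying the sentence to the products $x_1\cdots x_k$ of non-units, for $k=j+l,\dots,j$, gives $\mathfrak m^{j+l}=0$. Applying it to products that form bases of the spaces $\mathfrak m^k/\mathfrak m^{k+1}$, listed by decreasing $k\ge j$, then gives $\ell(\mathfrak m^j)\le l$. None of the operations (H1)–(H3) increases $\ell(\mathfrak m^j)$.

If $j\le2$, every model is thin, with $I=\mathfrak m$. If $\mathfrak m^3=0$, then $\ell(\mathfrak m^2)\le1$ in each Gorenstein model. In all remaining cases the rings $P_n$ of **(2.2)** are models. Now apply **(5.1)**. ∎

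For a Gorenstein local ring $R$ other than a field, and $k\ge2$, put
$$R_k=R[X]/(X^k-s,\ \mathfrak mX)=R\oplus\kappa X\oplus\dots\oplus\kappa X^{k-1}.$$

*Remark.* If $R$ is Artinian, then $E(R)=0$ and $\operatorname{size}(R)=(0,\ell(R))$, so **(5.2)**(iv) is void. An Artinian Gorenstein ring has a Gorenstein extension that is longer by one, namely $R_2$, or $\kappa[X]/(X^2)$ if $R$ is a field. For $\mathcal Loc_{0,l}$, condition **(5.2)**(iii) therefore says $\ell(R)=l$, and we recover [**Sch**, Theorem 3.8]. Note also that $\mathcal Loc_{1,l}$ and $\mathcal Loc_{0,l+1}$ have the same models.

**6.2. Theorem.** *Let $l\ge1$. A local ring $R$ is an e.c. model of $\mathcal Loc_{2,l}$ if and only if its residue field is algebraically closed, its socle is simple, $\ell(\mathfrak m^2)=l$, and*

(6.2.1) $\quad$ *for each finite $F\subset\mathfrak m$ there is a $u\in\mathfrak m$ with $uF=0$ and $u^2\ne0$.*

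*Proof.* Let $R$ be e.c. It is geometric and Gorenstein. It is not a field, because $\kappa[X]/(X^2)$ is a model. The square of the maximal ideal of $R_2$ is $\mathfrak m^2+sR$, so $R_2$ is a model. This gives (6.2.1), and in particular $s\in\mathfrak m^2$.

If $\ell(\mathfrak m^2)<l$, then $R_3$ is also a model. As $\mathfrak m^2$ is finitely generated, $R$ would contain an element $u$ with $u\mathfrak m^2=0$ and $u^3=s$. This is absurd.

Conversely, assume the four conditions. Then $\mathfrak m$ is nilpotent, so the socle is the least non-zero ideal and **(1.3)** applies. To verify (0.0.1), we may assume, after row and column operations, that $A$ has entries in $\mathfrak m$. Its image then has finite length. If $b$ is not in the image, duality gives a row $c$ such that $\tau(c\,\cdot)$ vanishes on the image but not at $b$. Thus $cA=0$ and $cb\ne0$. Hence $R$ is Gorenstein.

By (6.2.1), $\mathfrak m$ is not finitely generated. So $I(R)=\mathfrak m$ and $E(R)=sR$, and $R$ has the largest possible size $(1,l)$.

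It remains to check **(5.2)**(iv). Write $A=\bar As$, with $\bar A$ an $n\times n$ matrix over $\kappa$. Solvability gives $\bar P\bar A=0$, where $\bar P$ is the reduction of $P$. In any characteristic, a symmetric bilinear form on a finite dimensional $\kappa$-space is a sum of forms $f\otimes f$. Applying this on $\kappa^n/\ker\bar A$, we find a matrix $L$ over $R$ with $\bar L\bar L^{\mathsf T}=\bar A$ and $\bar P\bar L=0$.

If $F$ contains generators of $\mathfrak m^2$, the square $u^2$ in (6.2.1) lies in the socle, and after scaling it equals $s$. Using this repeatedly, we obtain $v_i$ which kill the entries of $PL$ and satisfy $v_iv_k=\delta_{ik}s$. Then $u=Lv$ solves the system. ∎

*Remark.* By **(1.4)**, a local ring with $\mathfrak m^3=0$ embeds in one with $\ell(\mathfrak m^2)\le1$. So $\mathcal Loc_{3,0}$ has the same e.c. models as $\mathcal Loc_{2,1}$. Likewise $\mathcal Loc_{2,0}$ has the same e.c. models as $\mathcal Loc_{0,2}$. We therefore have explicit axioms for every model-companion occurring in **(6.1)**.

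## 7. A COUNTEREXAMPLE WITH INFINITELY MANY AXIOMS

In **(5.1)**, the finiteness of $\mathcal T$ was used only for the implication (iii)$\Rightarrow$(i). There it cannot be dropped.

**Counterexample.** Add to $\mathcal Loc_{0,2}$, for each prime $p$, the $\forall_2$-sentence saying that $p$ is a unit or the ring is a field. The resulting theory satisfies (H1)–(H3), and all its models are Artinian. The algebraic closure of $\mathbb F_p$ is e.c., since all models containing it are fields. A non-principal ultraproduct of these fields, over all $p$, is a field $\kappa$ of characteristic zero. It is not e.c., because $\kappa[X]/(X^2)$ is a model. Hence this theory has no model-companion.
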